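\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{remark}[ttt]{Remark}
\newtheorem{rems}[ttt]{Remarks}
\newtheorem{ex}[ttt]{Example}
\newtheorem{meto}[ttt]{Approach}
\newtheorem{simp}[ttt]{The simplification}
\theoremstyle{plain}
\newtheorem{fact}[ttt]{Fact}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{coro}[ttt]{Corollary}
\newtheorem{theo}[ttt]{Theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}
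\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\Fbar}{\overline{\bbF}_{\!p}}

\title{Principal units and the\\ specialization of the Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elsenhans and Jahnel that, at an odd
prime of good reduction, specialization of geometric Picard groups has a
torsion-free cokernel. The proof takes place over a single valuation ring
of~$\Qbar$, without any completion or descent. Its tools are Hensel's lemma
and proper base change.
\end{abstract}

\section{Introduction}

\begin{ttt}
Since the work of R.~van Luijk~\cite{vL}, the usual way to bound the geometric
Picard rank of a $K3$~surface over~$\bbQ$ has been to reduce it modulo primes.
A.-S.~Elsenhans and J.~Jahnel~\cite{EJ1} discovered that one prime may be
enough. The reason is that, for odd~$p$, an invertible sheaf on the reduction
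lifts to characteristic zero as soon as a positive power of it does. Their
proof of this fact has four stages.
\end{ttt}

\begin{meto}[Elsenhans and Jahnel]\label{old}\leavevmode
\begin{itemize}
\item[i)] Over an unramified $p$-adic ring, the sheaf is lifted modulo
$p^2, p^3, \ldots\,$, which gives an invertible sheaf on the formal completion.
\item[ii)] This formal sheaf is algebraized by Grothendieck's existence theorem.
\item[iii)] A direct limit and a product over Galois conjugates lead from
unramified fields to~$\Qbar_p$.
\item[iv)] One descends from $\Qbar_p$ to~$\Qbar$, using the Picard scheme,
Noether normalization, and $p$-adic approximation.
\end{itemize}
The journal version~\cite{EJ2} has a more general statement, which is deduced
from a theorem of M.~Raynaud~\cite[Th\'eor\`eme~4.1.2]{Ra}. In the situation
of~\cite{EJ1}, the shortest argument known to us goes back to Raynaud, too. It
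replaces the induction in~i) by the $p$-adic exponential map on the formal
completion, which puts all the obstructions into one torsion-free
group~$H^2(\calO)$. As its outcome is again a formal sheaf, the tasks ii),
iii), and~iv) remain.
\end{meto}

\begin{simp}
Completing is necessary in order to make the exponential series converge. But,
in order to study torsion, it suffices to extract roots, and these exist locally
in the \'etale topology. We may therefore stay inside~$\Qbar$, so that ii)
and~iv) disappear. Moreover, we reduce modulo~$p$ instead of modulo the maximal
ideal. Then the extraction of roots is insensitive to ramification, and iii)
shrinks to an observation on nilpotent elements. In this way, two short lemmas
and a corollary give the main result of~\cite{EJ1}.
\end{simp}

\begin{theo}[Elsenhans and Jahnel]\label{maini}
Consider a proper, flat $\bbZ$-scheme~$X$ and an odd prime~$p$ for which the
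fiber $X_p$ is non-singular with $H^1(X_p,\calO_{X_p})=0$.

Then the cokernel of the specialization map
$\Pic(X_{\Qbar}) \to \Pic(X_{\Fbar})$ is torsion-free.
\end{theo}

\begin{rems}
a) The proof is complete with~\ref{main}. Section~\ref{general} is a supplement.
There, a trace argument removes the assumption on~$H^1$, without recourse to
Raynaud's theorem. We keep to the base ring~$\bbZ$ throughout.
\smallskip

\noindent
b) The closest work in method is that of T.~Geisser and B.~Morin~\cite[\S4]{GM}.
Over $p$-adic rings, they embed the cokernel into $H^2$ of the \'etale sheaf of
principal units, exclude prime-to-$p$ torsion by proper base change, and note
the analogue of Lemma~\ref{finite}. For the $p$-part, they compare with the
formal completion, following M.~Flach and D.~Siebel~\cite{FS}. The point here is
that proper base change handles the $p$-part directly as well.
\smallskip

\noindent
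c) That $p$-th powers shift the filtration of the units is classical for local
fields. It is used on the \'etale site in~\cite{BK} and, in the form of a
congruence, in~\cite{EJ1}. The device of reducing a ramified ring modulo~$p$ and
removing the nilpotents by Frobenius is known from P.~Berthelot and
A.~Ogus~\cite{BO}.
\end{rems}

\section{The sheaves of principal units}

\begin{nota}\label{notation}
Let $X$ be proper and flat over~$\bbZ$. We fix a place of~$\Qbar$ above~$p$ and
write $V\subset\Qbar$ for its valuation ring, $\frakm=\sqrt{pV}$ for the maximal
ideal, and $k=V/\frakm=\Fbar$. The ring $V$ is strictly henselian, since monic
polynomials over~$V$ split into linear factors. Sheaves and cohomology refer to
the \'etale topology. Recall that this affects neither $\Pic=H^1(\calO^*)$ nor
the cohomology of quasi-coherent sheaves.

Write $\calO$ for the structure sheaf of~$X_V$. For an ideal
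$0\neq I\subseteq\frakm$, define $\calU_I$ by the exact sequence
$$1\longrightarrow\calU_I\longrightarrow\calO^*\longrightarrow
(\calO/I\calO)^*\longrightarrow 1\,,$$
and put $\calU_a:=\calU_{aV}$. If $A$ is the strictly henselian local ring at a
geometric point of~$X_V$ then the stalk of~$\calU_I$ is $1+IA$ for a point
of~$X_k$ and $A^*$ for a point of~$X_{\Qbar}$. The cohomology sequence reads
\begin{equation}\label{obs}
\Pic(X_V)\longrightarrow\Pic(X_{V/I})\stackrel{\partial_I}{\longrightarrow}
H^2(X_V,\calU_I)\longrightarrow H^2(X_V,\calO^*)\,.
\end{equation}
\end{nota}

\begin{fact}[{Proper base change \cite[Exp.~XII, Corollaire~5.5]{SGA4}}]
\label{pbc}
Let $Y$ be proper over a henselian local ring, not necessarily Noetherian, and
let $Y_0$ be the closed fiber.

Then $H^i(Y,\calF)\cong H^i(Y_0,\calF|_{Y_0})$ for every abelian torsion
sheaf~$\calF$ on~$Y$ and all~$i$.
\end{fact}

\begin{remark}
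This is the only substantial result quoted in the proof of
Theorem~\ref{maini}. Its usual proof does contain an algebraization step, but it
is a textbook statement that involves neither the parity of~$p$, nor
ramification, nor~$H^1(\calO)$. The part these play is worked out in full below.
\end{remark}

\begin{lem}\label{roots}
Let $p\neq2$ and $n\geq1$.

Then the map $\calU_p\to\calU_{np}$, $u\mapsto u^n$, induces isomorphisms on all
cohomology groups.
\end{lem}

\begin{proof}
By the binomial formula, $(1+pT)^n=1+np\,f(T)$ for
$$f(T)=T+\sum_{i=2}^n\binom{n-1}{i-1}\frac{p^{i-1}}{i}\,T^i\,.$$
As $p\geq3$, we have $i<p^{i-1}$ for all $i\geq2$. Hence,
$f\in T+p\,\bbZ_{(p)}[T]$.

Consider the stalks. At a point of~$X_k$, Hensel's lemma shows that $f(T)=b$ has
exactly one solution in~$A$, for every $b\in A$. Since $A$ is flat over~$\bbZ$,
this means that the $n$-th power map $1+pA\to1+npA$ is bijective. At a point
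of~$X_{\Qbar}$, the $n$-th power map $A^*\to A^*$ is surjective, again by
Hensel's lemma.

Thus, $\calU_p\to\calU_{np}$ is surjective, and its kernel is an $n$-torsion
sheaf whose restriction to~$X_k$ is zero. By Fact~\ref{pbc}, this kernel has no
cohomology.
\end{proof}

\begin{coro}\label{tf}
Let $p\neq2$ and suppose $H^1(X_p,\calO_{X_p})=0$.

Then $H^2(X_V,\calU_p)$ is torsion-free.
\end{coro}

\begin{proof}
Multiplication by a prime number~$l$ is the composition
$$H^2(X_V,\calU_p)\stackrel{\cong}{\longrightarrow}H^2(X_V,\calU_{lp})
\longrightarrow H^2(X_V,\calU_p)$$
of the isomorphism from Lemma~\ref{roots} with the map induced by the inclusion
$\calU_{lp}\subseteq\calU_p$. It is therefore enough to see that
$H^1(X_V,\calU_p/\calU_{lp})=0$. For $l\neq p$, the quotient sheaf is zero. For
$l=p$, flatness shows that $1+pa\mapsto a$ identifies it with $\calO/p\calO$,
and
\[H^1(X_V,\calO/p\calO)=H^1(X_p,\calO_{X_p})\otimes_{\bbF_{\!p}}V/pV=0\,.
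\qedhere\]
\end{proof}

\section{The cokernel of the specialization}

\begin{lem}\label{nil}
The restriction $\Pic(X_{V/pV})\to\Pic(X_k)$ is surjective and its kernel is a
torsion group.
\end{lem}

\begin{proof}
By Hensel's lemma, each finite subfield of~$k$ lifts uniquely to the
$\bbF_{\!p}$-algebra $V/pV$. Hence, the ring homomorphism $V/pV\to k$ has a
section. As $X$ is defined over~$\bbZ$, this yields a retraction
$X_{V/pV}\to X_k$, and surjectivity follows by pulling back.

If an invertible sheaf is trivial on~$X_k$, lift a trivializing section over the
members of a finite affine covering. The resulting transition functions are of
the form $1+x_{ij}$ with $x_{ij}$ nilpotent. In characteristic~$p$, we have
$(1+x_{ij})^{p^r}=1+x_{ij}^{p^r}=1$ for $r\gg0$.
\end{proof}

\begin{ttt}\label{spec}
Let us recall how specialization is defined when $X_p$ is non-singular. For a
number field~$K$, the scheme $X_{V\cap K}$ is smooth over the discrete valuation
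ring $V\cap K$, hence regular. So every invertible sheaf on~$X_K$ extends to it.
One specializes by extending and then restricting to~$X_k$. As $V$ is the union
of the rings $V\cap K$, the specialization map has the same image as the
restriction $\Pic(X_V)\to\Pic(X_k)$.
\end{ttt}

\begin{theo}\label{main}
Consider a proper, flat $\bbZ$-scheme~$X$ and an odd prime~$p$ for which the
fiber $X_p$ is non-singular with $H^1(X_p,\calO_{X_p})=0$.

Then the cokernel of the specialization map
$\Pic(X_{\Qbar}) \to \Pic(X_{\Fbar})$ is torsion-free.
\end{theo}

\begin{proof}
Let $\calL\in\Pic(X_k)$ satisfy $\calL^{\otimes n}\cong\calM|_{X_k}$ for some
$n\geq1$ and $\calM\in\Pic(X_V)$. By Lemma~\ref{nil}, $\calL$ extends to some
$\calL'\in\Pic(X_{V/pV})$, and $\calL'^{\otimes n}$ differs from the restriction
of~$\calM$ by an element of finite order. Consequently, the obstruction
$\partial_p(\calL')\in H^2(X_V,\calU_p)$ is of finite order. By
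Corollary~\ref{tf}, it vanishes. According to~\eqref{obs}, $\calL'$ lifts
to~$X_V$, and hence so does~$\calL$.
\end{proof}

\begin{remark}
The theorem holds for $p=2$ as well, provided that $H^2(X_k,\bbZ/2\bbZ)=0$. By
the Artin--Schreier sequence, this covers the $K3$~surfaces with non-ordinary
good reduction.

Indeed, for odd~$n$, the coefficients $\binom ni 2^{i-1}/n$, $i\geq2$, of~$f$
lie in $2\bbZ_{(2)}$, so that Lemma~\ref{roots} remains true. For $n=2$, one has
$f=T+T^2$. Hensel's lemma shows that squaring $\calU_2\to\calU_4$ is surjective,
the kernel being the constant sheaf~$\{\pm1\}$. By Fact~\ref{pbc}, the induced
map on~$H^2$ is injective. This is all that the proof of Corollary~\ref{tf}
needs.
\end{remark}

\section{A generalization}\label{general}

\begin{ttt}
Without the assumption on~$H^1$, the group $H^2(X_V,\calU_p)$ may have torsion.
We will see that this torsion dies in $H^2(X_V,\calU_\frakm)$. Write $G[n]$ for
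the $n$-torsion of an abelian group~$G$. Three more standard facts are needed.
\begin{itemize}
\item[a)] For $Z$ proper over~$\Qbar$, the group $H^2(Z,\mu_n)$ is finite
\cite[Corollary~VI.2.8]{Mi}.
\item[b)] For $Z$ Noetherian, regular, and integral, $H^2(Z,\calO_Z^*)$ injects
into the Brauer group of the function field \cite[Example~III.2.22]{Mi}.
\item[c)] For $Z$ smooth and proper over~$k$, the group $\Pic(Z)$ is an
extension of a finitely generated group by the $k$-points of an abelian variety
\cite[\S8.4]{BLR}. In particular, $\Pic(Z)[n]$ is finite for every $n\geq1$.
\end{itemize}
\end{ttt}

\begin{lem}\label{finite}
Suppose that $X_p$ is non-singular and let $n\geq1$.

Then $H^2(X_V,\calU_\frakm)[n]$ is finite.
\end{lem}

\begin{proof}
Let $P\subseteq\Pic(X_k)$ be the image of the specialization map and
$C:=\Pic(X_k)/P$. By \eqref{obs} and~\ref{spec}, it suffices to show that $C[n]$
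and $H^2(X_V,\calO^*)[n]$ are finite. By a) and the Kummer sequence, we know
this for $\Pic(X_{\Qbar})/n$ and $H^2(X_{\Qbar},\calO^*)[n]$.

The first of these groups surjects onto $P/nP$. In view of~c), the exact sequence
$\Pic(X_k)[n]\to C[n]\to P/nP$ shows that $C[n]$ is finite. Further, by~b),
$H^2(X_{V\cap K},\calO^*)\to H^2(X_K,\calO^*)$ is injective for every number
field~$K$. In the direct limit, $H^2(X_V,\calO^*)$ injects into
$H^2(X_{\Qbar},\calO^*)$.
\end{proof}

\begin{prop}\label{dies}
Let $p\neq2$ and suppose that $X_p$ is non-singular.

Then the natural map $H^2(X_V,\calU_p)\to H^2(X_V,\calU_\frakm)$ vanishes on the
torsion subgroup.
\end{prop}

\begin{proof}
{\em First step.} Parametrizing the $n$-torsion.
\smallskip

\noindent
By Lemma~\ref{roots}, $H^2(X_V,\calU_p)[n]$ is the image of
$$H^1(X_V,\calU_p/\calU_{np})\longrightarrow H^2(X_V,\calU_{np})
\cong H^2(X_V,\calU_p)\,.$$
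As $p\neq2$, the coefficients of the series $(\exp(pT)-1)/p$ and $\log(1+pT)/p$
lie in~$\bbZ_{(p)}$ and tend to zero $p$-adically. Modulo~$n$, these series are
thus mutually inverse polynomials, and $a\mapsto\exp(pa)$ is an isomorphism
$\calO/n\calO\cong\calU_p/\calU_{np}$. Using flat base change, we obtain a
homomorphism
$$\beta\colon H^1(X,\calO_X/n\calO_X)\otimes_\bbZ V\longrightarrow
H^2(X_V,\calU_\frakm)[n]$$
whose image is that of $H^2(X_V,\calU_p)[n]$. We have to show $\beta=0$.

The decomposition group $D:=\{\sigma\in\Gal(\Qbar/\bbQ)\mid\sigma V=V\}$ acts
on~$X_V$, compatibly with all the sheaves and maps involved. Hence, for each
$c\in H^1(X,\calO_X/n\calO_X)$, the additive map
$\varphi\colon t\mapsto\beta(c\otimes t)$ is $D$-equivariant.
\medskip

\noindent
{\em Second step.} Traces.
\smallskip

\noindent
By Lemma~\ref{finite}, $\varphi$ takes only finitely many values, say
$\varphi(t_1),\ldots,\varphi(t_r)$. Given $t\in V$, let $F$ be the field
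generated by $t,t_1,\ldots,t_r$ over the fixed field of~$D$. Then
$\Gal(\Qbar/F)\subseteq D$ fixes every value of~$\varphi$.

The ring $V\cap F$ is a henselian discrete valuation ring with finite residue
field. So $F$ has an unramified extension~$F'$ of degree~$n$, and the trace
$V\cap F'\to V\cap F$ is surjective. This means that
$t=\sigma_1s+\cdots+\sigma_ns$ for some $s\in V$ and
$\sigma_1,\ldots,\sigma_n\in\Gal(\Qbar/F)$. Therefore,
\[\varphi(t)=\sigma_1\varphi(s)+\cdots+\sigma_n\varphi(s)=n\,\varphi(s)=0\,.
\qedhere\]
\end{proof}

\begin{coro}[cf.~\cite{Ra,EJ2}]\label{noH1}
Theorem~\ref{main} is true without the assumption $H^1(X_p,\calO_{X_p})=0$.
\end{coro}

\begin{proof}
In the proof of Theorem~\ref{main}, this assumption was not used to show that
$\partial_p(\calL')$ is of finite order. The image of this class in
$H^2(X_V,\calU_\frakm)$ is $\partial_\frakm(\calL)$, which vanishes by
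Proposition~\ref{dies}. According to~\eqref{obs}, $\calL$ lifts to~$X_V$.
\end{proof}

\begin{ex}
For $p=2$, Corollary~\ref{noH1} fails, owing to a well-known effect of complex
multiplication (cf.~\cite[\S3]{MP}). Let $X=E\times_\bbZ E$, for $E$ the plane
cubic
$$y^2+xy=x^3-x^2-37x-78\,.$$
It has discriminant~$7^3$ and $j$-invariant~$255^3$, so that
$\End(E_{\Qbar})=\bbZ[\sqrt{-7}]$. As $\#E(\bbF_{\!2})=2$, the Frobenius of the
reduction is $(1\pm\sqrt{-7})/2$, and $\End(E_k)$ is the maximal order. On each
geometric fiber under consideration, the N\'eron--Severi group of~$X$ is
$\bbZ^2\oplus\End(E)$, while specialization is surjective on~$\Pic^0$. Hence,
the cokernel is of order two.
\end{ex}

\begin{thebibliography}{SGA4}

\bibitem[BO]{BO}
P.~Berthelot and A.~Ogus: {\em $F$-isocrystals and de Rham cohomology~I},
Invent.\ Math.\ {\bf 72} (1983), 159--199.

\bibitem[BK]{BK}
S.~Bloch and K.~Kato: {\em $p$-adic \'etale cohomology},
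Publ.\ Math.\ IH\'ES {\bf 63} (1986), 107--152.

\bibitem[BLR]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud: {\em N\'eron models},
Springer, Berlin 1990.

\bibitem[EJ1]{EJ1}
A.-S.~Elsenhans and J.~Jahnel: {\em The Picard group of a $K3$ surface and its
reduction modulo~$p$}, preprint, arXiv:1006.1972, June 2010.

\bibitem[EJ2]{EJ2}
A.-S.~Elsenhans and J.~Jahnel: {\em The Picard group of a $K3$ surface and its
reduction modulo~$p$}, Algebra Number Theory {\bf 5} (2011), 1027--1040.

\bibitem[FS]{FS}
M.~Flach and D.~Siebel: {\em Special values of the zeta function of an
arithmetic surface}, J.~Inst.\ Math.\ Jussieu {\bf 21} (2022).

\bibitem[GM]{GM}
T.~H.~Geisser and B.~Morin: {\em On the kernel of the Brauer--Manin pairing},
J.~Number Theory {\bf 238} (2022), arXiv:2012.02428.

\bibitem[vL]{vL}
R.~van Luijk: {\em $K3$ surfaces with Picard number one and infinitely many
rational points}, Algebra Number Theory {\bf 1} (2007), 1--15.

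\bibitem[MP]{MP}
D.~Maulik and B.~Poonen: {\em N\'eron--Severi groups under specialization},
Duke Math.~J.\ {\bf 161} (2012), 2167--2206.

\bibitem[Mi]{Mi}
J.~S.~Milne: {\em \'Etale cohomology}, Princeton University Press,
Princeton 1980.

\bibitem[Ra]{Ra}
M.~Raynaud: {\em ``$p$-torsion'' du sch\'ema de Picard},
Ast\'erisque {\bf 64} (1979), 87--148.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier: {\em Th\'eorie des topos et
cohomologie \'etale des sch\'emas, Tome~3}, Lecture Notes in Math.~305,
Springer, Berlin 1973.

\end{thebibliography}

\end{document}
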